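# Uniform Bounds On The Eigenvalue Distribution In The Self-Dual Non-Hermitian Ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the joint distribution of the $N$ distinct eigenvalues of a Gaussian complex self-dual matrix with the $\beta=4$ two-dimensional one-component plasma. We prove that, for every $N$ and every configuration, the ratio of the two weights is at least $\prod_{i<j}(1+2/|z_i-z_j|^2)$. If the eigenvalues are at least a distance $\delta$ apart, with $\delta$ above an absolute constant, the ratio exceeds this product by at most a factor $\exp(CN/\delta^6)$. The powers of $N$ and $\delta$ are optimal. At any such fixed spacing the plasma weight can be wrong by an amount of order $N\log N$ in its logarithm, and one explicit pair factor removes this error up to an extensive remainder. The same pair factor gives the normalization of the ensemble up to $e^{O(N)}$.

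## I. Introduction

Three ensembles are believed to describe the bulk statistics of non-Hermitian random matrices [1]: arbitrary complex matrices, complex symmetric matrices, and complex self-dual matrices. Ginibre [2] showed that the eigenvalues of the first form a one-component plasma at $\beta=2$. The third, now called class AII$^\dagger$, was studied by Hastings [3]. He argued from a saddle point approximation that its joint probability distribution (j.p.d.) approaches that of the $\beta=4$ plasma when the eigenvalues are far apart. He also observed that at short distances the j.p.d. does not factor into two-body terms. Spacing distributions were later fitted by a plasma with $\beta\approx2.6$ [4].

Xiao, Chen and Ryu [5] recently found the j.p.d. for all $N$ by identifying it with a scattering state of the Calogero model. Their formula applies the $N(N-1)/2$-th power of a differential operator, and they expand it for $N\le6$. They also obtain an inverse-square correction to the plasma interaction in a WKB approximation. The polynomial that appears had been studied by Brézin and Hikami [6], and by Melin and Langmann [7], who conjectured a formula for its coefficients. Further recent results include the bulk two-level function, obtained with replicas [8], and spacing ratios at finite $N$ [9].

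These works do not bound the difference between the j.p.d. and a plasma uniformly in $N$. There is a real obstacle to doing so. For points of spacing $\delta$ filling a disc, the expansion parameter $\sum_j|z_i-z_j|^{-2}$ is of order $\delta^{-2}\log N$. At fixed spacing it is eventually large, and many-body terms could then compete with the two-body term. We prove that they do not.

In section II we state the bounds and their consequences. In section III we write the j.p.d. as a Gaussian average of a positive quantity. Sections IV and V prove the lower and upper bounds, and section VI treats the normalization.

## II. $\beta=4$ One-Component Plasma

Let $e_1,f_1,\dots,e_N,f_N$ be the standard basis of $\mathbb C^{2N}$. Write $x\wedge y=xy^T-yx^T$ and $J=\sum_j e_j\wedge f_j$. A matrix $M$ is self-dual if $A=JM$ is antisymmetric. We use the weight $e^{-\frac12{\rm Tr}M^\dagger M}$, so the entries of $A$ above the diagonal are independent complex Gaussians of unit variance. Almost surely, $M$ has $N$ distinct eigenvalues, each of multiplicity two.

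Define $\Psi_N$ by writing their j.p.d. as

$$
P_N=\frac{\Psi_N}{Z_N}\prod_i e^{-|z_i|^2}\prod_{i<j}|z_i-z_j|^4,\qquad Z_N=\pi^N N!\prod_{k=1}^N(2k-1)!. \tag{1}
$$

The plasma approximation of [3] is $\Psi_N\approx1$. Put $t_{ij}=|z_i-z_j|^{-2}$, and define the many-body remainder $\Phi_N$ by

$$
\Psi_N=e^{\Phi_N}\prod_{i<j}(1+2t_{ij}). \tag{2}
$$

Throughout, $C$ denotes an absolute constant, which may change from line to line.

First, the remainder has a definite sign, and adding an eigenvalue never decreases it.

**Theorem 1.** *For every $N$ and all distinct points,*

$$
\Phi_{N+1}(z_1,\dots,z_{N+1})\ \ge\ \Phi_N(z_1,\dots,z_N)\ \ge\ 0 .
$$

Second, for separated eigenvalues the remainder is small per eigenvalue, however many eigenvalues there are.

**Theorem 2.** *There are absolute constants $\delta_0$ and $C$ with the following property. If $|z_i-z_j|\ge\delta\ge\delta_0$ for all $i\ne j$, then*

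$$
\prod_{i<j}(1+2t_{ij})\ \le\ \Psi_N\ \le\ e^{CN/\delta^6}\prod_{i<j}(1+2t_{ij}). \tag{3}
$$

Third, the pair factor remains accurate to extensive order at the natural density of the spectrum. Consider the *pair gas*

$$
Q_N=\frac1{Z_N^{(2)}}\prod_i e^{-|z_i|^2}\prod_{i<j}|z_i-z_j|^2\big(|z_i-z_j|^2+2\big),
$$

where $Z_N^{(2)}$ makes the total mass one.

**Theorem 3.** *For every $N$, $1\le Z_N/Z_N^{(2)}\le e^{CN}$. Consequently $P_N\ge e^{-CN}Q_N$ everywhere, and under $Q_N$ the probability that $\Phi_N>CN+x$ is at most $e^{-x}$.*

The bound (3) cannot be improved except for the constant. In section III we recover the values

$$
\Psi_2=1+2t_{12},\qquad \Psi_3=\prod_{i<j}(1+2t_{ij})+4t_{12}t_{13}t_{23} \tag{4}
$$

given in [5]. The first shows that the pair factor is the best possible. Now place the points at the corners of $N/3$ equilateral triangles of side $\delta$, and move the triangles far apart. The function $\Psi_N$ factorizes, so

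$$
\Phi_N\to\frac N3\log\Big(1+\frac4{(\delta^2+2)^3}\Big),
$$

which is of order $N/\delta^6$.

Theorem 2 also fixes the range of validity of the plasma approximation. Separated points have $\sum_{i<j}t_{ij}^2\le CN/\delta^4$, so (3) gives

$$
\log\Psi_N=2\sum_{i<j}t_{ij}+O(N/\delta^4). \tag{5}
$$

Take the $N$ points nearest the origin of a hexagonal lattice of spacing $\delta\ge\delta_0$. Comparing the sum with an integral gives

$$
\log\Psi_N=\frac{2\pi}{\sqrt3\,\delta^2}\,N\log N+O(N/\delta^2).
$$

As $N\to\infty$, the error per eigenvalue of the plasma approximation therefore vanishes on this lattice if and only if $\delta^2/\log N\to\infty$. With the pair factor included, the error per eigenvalue is at most $C/\delta^6$ for every $N$.

## III. Joint Distribution Of Eigenvalues

We remove one eigenvalue at a time. This method goes back to Edelman, Kostlan and Shub [10], and a one-step reduction was applied to complex symmetric matrices in [11]. The new feature here is that the eigenspaces are two-dimensional.

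Consider the equation $(zJ-A)\psi=0$ for $(z,\psi)\in\mathbb C\times\mathbb{CP}^{2N-1}$. Since $\psi^T(zJ-A)\psi=0$, it consists of $2N-1$ complex conditions. Its solutions form $N$ projective lines. We use the Fubini–Study metric, in which $\mathbb{CP}^k$ has volume $\pi^k/k!$.

We apply the Kac–Rice formula [12]. It expresses the mean integral of a function over the solution set as an integral over $(z,\psi)$. The integrand is the probability density of the conditions at zero, times the conditional mean of the function multiplied by $\det\mathcal L\mathcal L^\dagger$, where $\mathcal L$ is the linearized equation.

The unitary symplectic group acts transitively on unit vectors, and $A\to U^TAU$ preserves the ensemble. We may therefore take $\psi=f_N$. The equation then says

$$
zJ-A=S+e_N\wedge u,\qquad S=zJ-A_{N-1},
$$

where $S$, $A_{N-1}$ and $u$ live on the first $2N-2$ coordinates. The entries that have been fixed have density $\pi^{-(2N-1)}e^{-|z|^2}$. The entries of $A_{N-1}$ and $u$ remain independent standard Gaussians.

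For a variation $\dot z$, $\dot\psi=\xi+\alpha e_N$, with $\xi$ in the first $2N-2$ coordinates,

$$
\mathcal L(\dot z,\xi,\alpha)=(S\xi-\alpha u)+(\dot z+u^T\xi)\,e_N .
$$

The minor omitting $\alpha$ is $\pm\det S$. Since $S^{-1}$ is antisymmetric, the kernel is spanned by $(0,S^{-1}u,1)$. The Cauchy–Binet formula then gives

$$
\det\mathcal L\mathcal L^\dagger=|\det S|^2\,(1+|S^{-1}u|^2).
$$

So choose at random an eigenvalue $z_N$, a unit eigenvector $\psi$, and a unitary symplectic $U$ with $Uf_N=\psi$. The resulting $(z_N,A_{N-1},u)$ have density

$$
\frac{e^{-|z_N|^2}}{\pi N\,(2N-1)!}\prod_{i<N}|z_N-z_i|^4\;(1+|S^{-1}u|^2) \tag{6}
$$

with respect to $d^2z_N$ and the Gaussian measure. Here $z_1,\dots,z_{N-1}$ are the zeros of ${\rm Pf}(zJ-A_{N-1})$, which are the remaining eigenvalues.

The weight (6) is invariant when $A_{N-1}$ and $u$ are rotated together by the smaller symplectic group. We can therefore repeat the step on $A_{N-1}$, and continue. We end with independent standard Gaussian vectors $u_j\in\mathbb C^{2j-2}$ and matrices

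$$
zJ-A_j=(zJ-A_{j-1})+e_j\wedge\big((z-z_j)f_j+u_j\big).
$$

Smaller matrices and vectors are extended by zeros. Let $B_j(z)$ be the inverse of $zJ-A_j$ on the first $2j$ coordinates, with $B_0=0$. Solving the linear system, and using $u_j^TB_{j-1}u_j=0$, gives

$$
B_j(z)=B_{j-1}(z)+\frac{f_j\wedge n_j(z)}{z-z_j},\qquad n_j(z)=e_j+B_{j-1}(z)u_j . \tag{7}
$$

The constants in (6) multiply to $1/Z_N$. We obtain (1), with

$$
\Psi_N=\mathbb E\prod_{j=1}^N|n_j(z_j)|^2 . \tag{8}
$$

The right side is symmetric in the $z_j$, because the eigenvalues were taken in random order.

Equation (4) follows from (7) and (8), using $\mathbb E|u_2|^2=2$ and $\mathbb E|u_2|^4=6$. The factorization for distant clusters also follows. In that limit $B_j(z_i)$ involves only the coordinates belonging to the cluster of $z_i$, so the factors in (8) from different clusters are independent.

## IV. Lower Bound

Call the additional point $z_0$, and set

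$$
\Pi=\prod_{j=1}^N|n_j(z_j)|^2,\qquad F_j=1+\|B_j(z_0)\|^2,
$$

where $\|\cdot\|$ is the Hilbert–Schmidt norm. Integrating over $u_{N+1}$ in (8) gives $\Psi_{N+1}=\mathbb E[\Pi F_N]$. By (7),

$$
F_j=F_{j-1}+2t_{0j}\big(1+|B_{j-1}(z_0)u_j|^2\big). \tag{9}
$$

Without the weight $\Pi$, the average of (9) would be an exact product, as in the Ginibre calculation of Chalker and Mehlig [13]. With the weight we get an inequality.

Let $G$ be a holomorphic polynomial in a standard complex Gaussian vector $u$, and let $\ell$ be a linear form. Then

$$
\mathbb E|\ell(u)G(u)|^2\ \ge\ \mathbb E|\ell(u)|^2\;\mathbb E|G(u)|^2 . \tag{10}
$$

To check this standard fact, rotate so that $\ell$ is a multiple of the first coordinate. Distinct monomials are orthogonal. Multiplying by the first coordinate multiplies the squared norm of a monomial by $k+1$, where $k\geq0$ is its degree in that coordinate.

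The weight $\Pi$ is a sum of squared moduli of holomorphic polynomials in the $u$'s, and $B_{j-1}(z_0)$ does not depend on $u_j$. Condition on all the vectors except $u_j$, and apply (10) to each row of $B_{j-1}(z_0)$. This gives

$$
\mathbb E\big[\Pi\,|B_{j-1}(z_0)u_j|^2\big]\ge\mathbb E\big[\Pi\,\|B_{j-1}(z_0)\|^2\big].
$$

Hence $\mathbb E[\Pi F_j]\ge(1+2t_{0j})\,\mathbb E[\Pi F_{j-1}]$. Since $F_0=1$,

$$
\Psi_{N+1}\ge\Psi_N\prod_{j=1}^N(1+2t_{0j}).
$$

Together with $\Psi_1=1$, this proves Theorem 1.

## V. Upper Bound

We integrate out $u_N,u_{N-1},\dots$ in turn and record the Wick contractions by diagrams. Recursions of this kind for triangular Gaussian matrices were introduced in [14]. The main task is to estimate the recursion without losing powers of $\log N$.

### A. Diagrams

Let $w_{ij}=|z_i-z_j|^{-1}$. We replace (7) by a recursion with positive coefficients. Set $b_{i,0}=0$ and

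$$
n_{i,j}=e_j+b_{i,j-1}u_j\quad(i\ge j),\qquad
b_{i,j}=b_{i,j-1}+w_{ij}\,(f_jn_{i,j}^T+n_{i,j}f_j^T)\quad(i>j).
$$

The entries of the symmetric matrix $b_{i,j}$ are polynomials in the $u$'s. Their coefficients dominate the absolute values of the coefficients in $B_j(z_i)$. Monomials are orthogonal, so

$$
\Psi_N\le\mathbb E\prod_j|n_{j,j}|^2 .
$$

A *diagram at stage $j$* is a bipartite multigraph with one *ket* vertex and one *bra* vertex for each label $i>j$, in which every vertex has degree two. An edge is *paired* if it is part of a double edge, and *unpaired* otherwise.

To a cycle with successive kets and bras $p_1,q_1,\dots,p_k,q_k$ we assign the factor

$$
{\rm Tr}\big(b_{p_1,j}\bar b_{q_1,j}\cdots b_{p_k,j}\bar b_{q_k,j}\big)+\mathbf 1_{k=1}.
$$

The value ${\rm val}_j(D)$ of a diagram $D$ is the product of these factors. Define

$$
Y_j(D)=\mathbb E\Big[{\rm val}_j(D)\prod_{l\le j}|n_{l,l}|^2\Big].
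$$

Then $\Psi_N\le Y_N(\emptyset)$. At stage zero, $Y_0(D)=1$ if all edges are paired, and $Y_0(D)=0$ otherwise.

We now integrate over $u=u_j$. Each edge $s$, joining ket $p_s$ to bra $q_s$, carries a summation index. The $(f_j,f_j)$ entry of $b_{i,j}$ vanishes, so the edges carrying the index $f_j$ form a matching $I$. Each of them contributes

$$
\omega_s=w_{p_sj}\,w_{q_sj}.
$$

Removing these edges cuts the affected cycles into paths, each running from a ket $p$ to a bra $q$. With all matrices taken at stage $j-1$, a path consisting of one edge contributes $1+u^Tb_p\bar b_q\bar u$. A longer path contributes $u^Tb_p\cdots\bar b_q\bar u$.

The factor $|n_{j,j}|^2$ has the form of a one-edge path. To include it, add a double edge between ket $j$ and bra $j$, and regard one of its two edges, called $*$, as always removed. Put $\omega_*=1$.

Wick's theorem joins the loose kets to the loose bras in all possible ways. A new double edge forms exactly when a one-edge path is joined to itself. The constant term of that path then supplies the $1$ in the factor for a double edge. Therefore

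$$
Y_j(D)=\sum_I\ \prod_{s\in I}\omega_s\sum_{\sigma}Y_{j-1}(D^\sigma). \tag{11}
$$

Here $\sigma$ permutes $I\cup\{*\}$. The diagram $D^\sigma$ is obtained by adding the double edge at $j$, and then replacing $(p_s,q_s)$ by $(p_{\sigma s},q_s)$ for each edge $s$ moved by $\sigma$.

Edges fixed by $\sigma$ do not affect $D^\sigma$. Their total weight is at most the sum over all matchings of $D$. On one cycle, with vertices $v$, that sum is

$$
{\rm Tr}\prod_v\begin{pmatrix}1&w_{vj}\\ w_{vj}&0\end{pmatrix}\le\prod_v(1+2t_{vj})^{1/2},
$$

where we bounded the trace by the product of Hilbert–Schmidt norms. Each label occurs once as a ket and once as a bra, so

$$
Y_j(D)\le\prod_{i>j}(1+2t_{ij})\ \sum_\sigma\ \prod_{s:\,\sigma s\ne s}\omega_s\ Y_{j-1}(D^\sigma). \tag{12}
$$

Now $\sigma$ runs over the permutations of $\mathcal E=\{\text{edges of }D\}\cup\{*\}$ whose moved edges form a matching. The prefactor in (12) is exactly the pair factor we want.

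### B. A comparison function

Assume that the points are $\delta$-separated. Put

$$
\epsilon=\delta^{-2},\qquad d_{ik}=d(i,k)=1+|z_i-z_k|/\delta,\qquad a=1/10 .
$$

The function $d$ obeys the triangle inequality. By comparing areas,

$$
\#\{k:\ d_{ik}\le R\}\le CR^2 . \tag{13}
$$

Define

$$
g_l(p,q)=\frac{\gamma}{d_{pl}d_{ql}}\left(\frac{d_{pq}}{\max(d_{pl},d_{ql})}\right)^{2a}.
$$

We claim that $\sum_lg_l(p,q)\le C\gamma$. By symmetry it suffices to consider labels with $d_{pl}\le d_{ql}$, for which $d_{ql}\ge d_{pq}/2$. Terms with $d_{pl}\le d_{pq}$ are at most $C\gamma/(d_{pl}d_{pq})$. The other terms are at most $\gamma\, d_{pq}^{2a}d_{pl}^{-2-2a}$. Both sums are bounded by $C\gamma$, by (13). We fix the absolute constant $\gamma>0$ so that $\sum_lg_l\le\log2$.

Let $\eta=\lambda\epsilon$, where $\lambda\ge1$ is chosen below and $\epsilon$ is small enough that $\eta\le1$. Define

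$$
v_j(p,q)=\sqrt\eta\;d_{pq}^{-a}\exp\sum_{l\le j}g_l(p,q),\qquad
V_j(D)=\prod_{s\ {\rm unpaired}}v_j(p_s,q_s).
$$

The exponential lies between 1 and 2.

**Lemma.** *There are absolute constants $\lambda$ and $\delta_0$ such that, for $\delta\ge\delta_0$ and every diagram $D$ at every stage $j\ge1$,*

$$
\sum_\sigma\ \prod_{s:\,\sigma s\ne s}\omega_s\ V_{j-1}(D^\sigma)\le e^{C\epsilon^3}\,V_j(D). \tag{14}
$$

The lemma implies Theorem 2. Indeed $Y_0\le V_0$, so (12) and (14) give, by induction,

$$
Y_j(D)\le e^{Cj\epsilon^3}\,V_j(D)\prod_{l\le j}\prod_{i>l}(1+2t_{il}).
$$

At $j=N$ this is the upper bound in (3).

### C. Proof of the lemma

Until $\lambda$ is chosen in the last step, the constants $C$ do not depend on it.

**Reduction to a matrix.** For $s\in\mathcal E$, let $p'_s$ be the ket on the other edge at the bra $q_s$. Thus $s$ is paired if and only if $p_s'=p_s$. The edge $*$ is paired, with $p_*=q_*=p'_*=j$. We abbreviate $p_s,q_s,p_s'$ to $p,q,p'$.

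We can write $V_{j-1}$ as a product over bras. If the edge $s$ is attached to a ket $x$, the factor for its bra is

$$
\kappa_s(x)=\begin{cases}1,&x=p',\\ v_{j-1}(x,q)\,v_{j-1}(p',q),&x\ne p'.\end{cases}
$$

Set $K_{ss'}=\omega_s\,\kappa_s(p_{s'})/\kappa_s(p_s)$ when $p_{s'}\ne p_s$, and $K_{ss'}=0$ otherwise.

The moved edges form a matching, so they have distinct kets, and each bra meets at most one of them. The term of $\sigma$ in (14) is therefore $V_{j-1}(D)\prod_{\sigma s\ne s}K_{s,\sigma s}$. Decompose $\sigma$ into cycles and drop the condition that they be disjoint. The left side of (14) is then at most

$$
V_{j-1}(D)\,\exp\sum_{k\ge2}\frac1k{\rm Tr}K^k .
$$

It remains to prove

$$
\sum_{k\ge2}\frac1k{\rm Tr}K^k\le C\epsilon^3+\sum_{s\ {\rm unpaired}}g_j(p_s,q_s). \tag{15}
$$

**Bounds on the entries.** Write $r_i=d_{ij}$, and set

$$
\Omega_s=\frac1{r_pr_q},\qquad R_s=\max(r_p,r_q),\qquad h_s=R_s^{2a}\min(r_p,r_q,r_{p'})^{-3a/2}.
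$$

For $s\ne*$ we have $\omega_s\le4\epsilon\,\Omega_s$. We use the following weights.

| edge $s$ | $\mu_s$ | $\ell_s$ | $c_s^2$ |
|---|---|---|---|
| $*$ | $\eta$ | $1$ | $1$ |
| other paired | $\eta\epsilon$ | $1$ | $1$ |
| unpaired | $\epsilon$ | $d_{pq}^a$ | $\epsilon$ |

Define two matrices with zero diagonal. The first is

$$
L_{ss'}=\ell_s\,d(p_{s'},q)^{-a}.
$$

The second is $L'_{ss'}=\ell_s\,d_{p'q}^a$ if $s$ is unpaired and $p_{s'}=p'$, and $L'_{ss'}=0$ otherwise. It describes the formation of a double edge. Each row of $L'$ has at most two nonzero entries, and their columns are unpaired edges.

The definition of $\kappa_s$ gives

$$
0\le K_{ss'}\le\hat K_{ss'}:=16\,\mu_s\Omega_s\,(L_{ss'}+\eta^{-1}L'_{ss'}). \tag{16}
$$

It is enough to prove (15) for $\hat K$.

**Row sums.** Put $\chi_s=\ell_s/R_s^a$, which is at most 2. We claim that, for $\nu=1,2$,

$$
\sum_{s'}\Omega_{s'}(L_{ss'}h_{s'})^\nu+\sum_{s'}\Omega_{s'}(L'_{ss'}h_{s'})^\nu\le C(\chi_sh_s)^\nu . \tag{17}
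$$

We first record a counting estimate. Each label occurs at most twice as $p_s$, at most twice as $q_s$, and at most twice as $p'_s$. Consider any one of the functions $r_{p_s}$, $r_{q_s}$, $r_{p'_s}$, or $d(p_s,y)$ with $y$ a fixed label. By (13), its $k$-th smallest value on $\mathcal E$ is at least $\sqrt k/C$. A product of inverse powers of these functions, with total exponent $\theta$, is at most the sum of their inverse $\theta$-th powers. Hence:

> If $0\le\theta<2$, the sum of such a product over any set of $O(R^2)$ edges is $O(R^{2-\theta})$.

According to which of $r_p,r_q,r_{p'}$ attain the maximum and minimum in $h_s$, we have

$$
\Omega_sh_s^\nu=r_p^{-\alpha_1}r_q^{-\alpha_2}r_{p'}^{-\alpha_3} \tag{18}
$$

with one of at most six triples of exponents. Each triple satisfies

$$
\alpha_i\ge0,\qquad\alpha_1\ge1-2\nu a,\qquad\alpha_1+\alpha_2+\alpha_3=2-\nu a/2 .
$$

We now show that, for every label $y$,

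$$
\sum_s\Omega_sh_s^\nu\,d(p_s,y)^{-\nu a}\le Cr_y^{-\nu a/2}. \tag{19}
$$

Treat each triple separately. There are $O(r_y^2)$ edges with $d(p_s,y)\le r_y/2$, and they have $r_p\ge r_y/2$. Take out the factor $r_p^{-\alpha_1}\le Cr_y^{-\alpha_1}$. The remaining total exponent is $2+\nu a/2-\alpha_1<2$, so the counting estimate bounds their contribution by $Cr_y^{-\nu a/2}$.

Divide the other edges into shells $R/2<d(p_s,y)\le R$, with $R=r_y,2r_y,4r_y,\dots$. Each shell contributes at most $CR^{-\nu a}R^{\nu a/2}$. Summing over shells proves (19).

Apply (19) with $y=q$. Since

$$
r_q^{-a/2}\le R_s^a\min(r_p,r_q,r_{p'})^{-3a/2}=h_s/R_s^a ,
$$

this bounds the first sum in (17).

In the second sum $p_{s'}=p'$, so (18) gives $\Omega_{s'}h_{s'}^\nu\le r_{p'}^{2\nu a-1}$. Also $d_{p'q}\le2r_{p'}r_q$. Each of the at most two terms is therefore bounded by

$$
C\ell_s^\nu\,r_q^{\nu a}\,r_{p'}^{3\nu a-1}\le C\ell_s^\nu\,(h_s/R_s^a)^\nu,
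$$

where we used $3\nu a-1\le-3\nu a/2$. This proves (17).

**Spectral radius.** The matrix $\hat K$ is similar to the nonnegative matrix with entries $16(L_{ss'}+\eta^{-1}L'_{ss'})\mu_{s'}\Omega_{s'}$. All the $\mu_{s'}$ are at most $\eta$, and $\mu_{s'}=\epsilon$ wherever $L'_{ss'}\ne0$. Apply this matrix to the positive vector $h$, and use (17) with $\nu=1$. It follows that the spectral radius of $\hat K$ is at most

$$
C(\eta+\epsilon/\eta)=C(\lambda\epsilon+1/\lambda). \tag{20}
$$

**Hilbert–Schmidt norm.** The matrix $\hat K$ is also similar to

$$
\tilde K_{ss'}=16\sqrt{\mu_s\Omega_s}\;(L_{ss'}+\eta^{-1}L'_{ss'})\,\sqrt{\mu_{s'}\Omega_{s'}}\;\frac{c_{s'}h_{s'}}{c_sh_s}.
$$

In $\tilde K_{ss'}^2$, the column factor $\mu_{s'}c_{s'}^2$ equals $\eta$ for $s'=*$. It is at most $\eta\epsilon$ for every other column, and equals $\epsilon^2$ for an unpaired column. We use (17) with $\nu=2$ to estimate the three kinds of row.

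- The row $*$ has no entry in the column $*$. It contributes at most $C\eta^2\epsilon$ to $\|\tilde K\|^2$.
- Any other paired row contributes at most $C\eta^2\epsilon\,\Omega_sR_s^{-2a}$. These rows together give at most $C\eta^2\epsilon$, because $\Omega_sR_s^{-2a}\le r_p^{-2-2a}+r_q^{-2-2a}$ is summable by (13).
- An unpaired row contributes at most $C(\eta+\epsilon^2/\eta^2)\,\Omega_s\chi_s^2$. Here $\Omega_s\chi_s^2=g_j(p,q)/\gamma$.

Adding these,

$$
\|\tilde K\|^2\le C\lambda^2\epsilon^3+\frac C\gamma\big(\lambda\epsilon+\lambda^{-2}\big)\sum_{s\ {\rm unpaired}}g_j(p_s,q_s). \tag{21}
$$

**Choice of constants.** Choose $\lambda$ large, and then $\delta_0$ large, so that for $\delta\ge\delta_0$ the quantity (20) is at most $1/2$ and the coefficient of the sum in (21) is at most 1.

Let $\zeta_i$ be the eigenvalues of $\hat K$. Schur's inequality gives $\sum_i|\zeta_i|^2\le\|\tilde K\|^2$. Therefore

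$$
\sum_{k\ge2}\frac1k{\rm Tr}\hat K^k\le\sum_i|\zeta_i|^2\sum_{k\ge2}\frac{2^{2-k}}k\le\|\tilde K\|^2 .
$$

With (21), this proves (15), the lemma, and Theorem 2.

## VI. The Pair Gas

By (1) and (2), $Z_N/Z_N^{(2)}$ is the mean of $e^{\Phi_N}$ under $Q_N$. Theorem 1 shows that it is at least 1. For the other direction we need a lower bound on $Z_N^{(2)}$.

Divide the disc of radius $\sqrt{2N}$ into $N$ cells of area $2\pi$ and bounded diameter. For example, cut the ring between radii $\sqrt2(k-1)$ and $\sqrt2k$ into $2k-1$ equal sectors. Merge any incomplete outer ring with the preceding one before cutting.

Restrict the integral defining $Z_N^{(2)}$ to configurations with one point in each cell, and apply Jensen's inequality. The function $\log(r^4+2r^2)$ is bounded above within a cell. Restoring the interaction of each cell with itself therefore costs at most $CN$, and

$$
\log\frac{Z_N^{(2)}}{N!}\ge-N\langle|z|^2\rangle+\frac{N^2}2\Big\langle4\log|z-z'|+\log\Big(1+\frac2{|z-z'|^2}\Big)\Big\rangle-CN .
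$$

The brackets denote averages over independent uniform points of the disc. They satisfy $\langle|z|^2\rangle=N$ and $\langle4\log|z-z'|\rangle=2\log(2N)-1$.

For the last average, let $z$ be at distance $\rho$ from the boundary, and keep only the points $z'$ within $\rho$ of $z$. Their contribution, multiplied by $N$, is

$$
\frac12\int_0^{\rho^2}\log(1+2/x)\,dx\ \ge\ \int_0^{\rho^2}\frac{dx}{x+2}\ \ge\ \log(\rho^2/2).
$$

The average of $\log(\rho^2/2)$ over the disc is $\log N-3$. Hence

$$
\log\frac{Z_N^{(2)}}{N!}\ge N^2\log(2N)-\frac32N^2+\frac12N\log N-CN . \tag{22}
$$

On the other hand, Stirling's formula gives $\log(2k-1)!=(2k-\tfrac12)\log(2k)-2k+O(1)$. Summing over $k$ in (1),

$$
\log\frac{Z_N}{N!}=N^2\log(2N)-\frac32N^2+\frac12N\log N+O(N). \tag{23}
$$

Thus $Z_N/Z_N^{(2)}\le e^{CN}$. The term $\frac12N\log N$ in (22), which is needed to match (23), comes entirely from the pair factor.

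Finally, $P_N=(Z_N^{(2)}/Z_N)\,e^{\Phi_N}Q_N\ge e^{-CN}Q_N$. The tail bound on $\Phi_N$ is Markov's inequality. This proves Theorem 3.

## VII. Conclusion

We have replaced the saddle point comparison between the self-dual ensemble and the $\beta=4$ plasma by inequalities that hold uniformly in $N$. The eigenvalue weight always dominates that of a gas with pair weight $r^2(r^2+2)$. For separated eigenvalues, all the remaining many-body terms together change its logarithm by at most $CN/\delta^6$, and this order is attained.

We have not computed $\delta_0$, and we do not claim that it is as small as the mean eigenvalue spacing. At the natural density, Theorem 3 controls the remainder for configurations typical of the pair gas. We have not proved the same bound for configurations typical of the matrix ensemble.

## References

[1] R. Hamazaki, K. Kawabata, N. Kura, and M. Ueda, *Phys. Rev. Research* **2**, 023286 (2020).

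[2] J. Ginibre, *J. Math. Phys.* **6**, 440 (1965).

[3] M. B. Hastings, preprint cond-mat/9909234.

[4] G. Akemann, A. Mielke, and P. Päßler, preprint arXiv:2112.12624.

[5] Z. Xiao, Z. Chen, and S. Ryu, preprint arXiv:2609.00164.

[6] E. Brézin and S. Hikami, *Commun. Math. Phys.* **235**, 125 (2003).

[7] V. Melin and E. Langmann, preprint arXiv:2303.07231.

[8] Z. Chen, Z. Xiao, Y. Liu, and S. Ryu, preprint arXiv:2609.00162.

[9] K. Kawabata, preprint arXiv:2609.35230.

[10] A. Edelman, E. Kostlan, and M. Shub, *J. Amer. Math. Soc.* **7**, 247 (1994).

[11] G. Akemann, Y. V. Fyodorov, and D. V. Savin, preprint arXiv:2511.21643.

[12] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009), chapter 6.

[13] J. T. Chalker and B. Mehlig, *Phys. Rev. Lett.* **81**, 3367 (1998).

[14] B. Eynard and A. Prats Ferrer, *Commun. Math. Phys.* **264**, 115 (2006); A. Prats Ferrer, B. Eynard, P. Di Francesco, and J.-B. Zuber, preprint math-ph/0610049.
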